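\documentclass[12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}

\newcommand{\OPT}{\mathit{OPT}}
\newcommand{\up}{\operatorname{up}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\lo}{\operatorname{lo}}
\newcommand{\hi}{\operatorname{hi}}
\newcommand{\size}{|\mathcal{I}|}

\title{The Approximability of Gaps and Wasted Energy\\ on Parallel Processors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that $n$ jobs with release times and deadlines have to be scheduled, with preemption and migration, on $m$ identical processors. A processor uses one unit of energy per time slot while it is active, none while it sleeps, and $q$ units to wake up. The energy spent on processing is the same in all schedules. A scheduler therefore controls only the \emph{overhead}, the energy spent on idling and on waking up. For $q=1$, minimizing the overhead is the classical problem of minimizing the number of gaps. The overhead can be minimized in polynomial time on one processor, and for unit jobs on any number of processors. For general jobs on parallel processors, the known approximation guarantees concern only the total energy.

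We determine how well the overhead can be approximated. If $m$ is part of the input, then it is NP-hard to approximate within $n^{1-\epsilon}$, even for $q=1$. This is tight, since a factor of $2n$ is easy to obtain. If all numbers are polynomially bounded, a factor of $n^{1/2-\epsilon}$ remains NP-hard. In contrast, we give a polynomial-time approximation scheme for every fixed $m$, whose error is only an $\epsilon$-fraction of the wake-up cost of an optimal schedule. The exponent of its running time is linear in $m$. Under the Exponential Time Hypothesis this is optimal up to a logarithmic factor, even for approximation ratio $n^{1-\epsilon}$.
\end{abstract}

\section{Introduction}

The simplest way for a computing system to save energy is to switch off the processors that have nothing to do. Switching a processor back on has a price, so short periods of inactivity are of little use. When jobs have some freedom in their timing, the scheduler can help by arranging the work in a few long stretches.

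In the standard model of this situation, each job has a release time, a deadline and a processing time. Jobs may be preempted and migrated, but never run in parallel with themselves. An active processor consumes energy at rate one, a sleeping processor consumes none, and every wake-up costs $q$. The energy of a schedule then has two parts. The first is the total processing time $P$, which no scheduler can influence. The second, which we call the \emph{overhead}, is spent on idling and on waking up.

The \emph{single-processor} problem was introduced by Irani, Shukla and Gupta~\cite{ISG07}, and its complexity was a prominent open question~\cite{IP05}. Baptiste~\cite{Bap06} showed how to minimize the number of gaps for unit jobs. Baptiste, Chrobak and D\"urr~\cite{BCD12} then solved the general single-processor problem in time $O(n^5)$, and asked about parallel processors. Both papers leave $P$ out of the objective function. For exact algorithms this makes no difference.

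In the \emph{multi-processor} setting, Demaine et al.~\cite{DGHSZ13} gave a polynomial-time algorithm for unit jobs. For arbitrary processing times, Antoniadis, Garg, Kumar and Kumar~\cite{AGKK20} approximated the total energy within $3+\epsilon$. Antoniadis, Kumar and Kumar~\cite{AKK21} improved this to $2+\epsilon$ by means of skeletons, and Bidlingmaier~\cite{Bid23} gave a greedy algorithm with energy at most $2\,\OPT+P$. Very recently, Bidlingmaier~\cite{Bid26} proved by a reduction from Subset Sum that computing an exact optimum is NP-hard, already on two processors.

Each of these multi-processor guarantees allows an error of at least $P$. They therefore say little when $P$ is much larger than the wake-up cost $Q$ of an optimal schedule, the case that \cite{AKK21} singles out as the practically relevant one. In particular, they give no bound on the number of gaps relative to the optimum. This raises the question of whether the overhead itself can be approximated on parallel processors. To our knowledge, no nontrivial ratio was known even for two processors, and an approximation scheme had not been ruled out even for arbitrarily many.

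\subsection{Formal Problem Statement and Preliminaries}

There are $m$ processors and $n$ jobs. Job $j$ has a release time $r_j$, a deadline $d_j$ and a processing time $p_j$. These are non-negative integers given in binary, and $[r_j,d_j]$ is the \emph{span} of $j$. The earliest release time is $0$ and the latest deadline is $D$. \emph{Slot} $t$ is the interval $[t,t+1]$. A schedule processes each job $j$ in $p_j$ distinct slots of its span, and at most one job per processor and slot. In every slot a processor is either \emph{active} or \emph{asleep}. An active processor is \emph{busy} if it processes a job and \emph{idle} otherwise. All processors are asleep initially. Feasibility can be tested by a flow computation~\cite{Horn74}, and our algorithms assume a feasible instance with $m\le n$.

The \emph{energy} of a schedule is the total active time plus $q>0$ times the number of wake-ups. Its \emph{overhead} is its energy minus $P=\sum_j p_j$. We write $\OPT$ for the minimum energy, $H=\OPT-P$ for the minimum overhead, and $Q\le H$ for the total wake-up cost of an arbitrary fixed optimal schedule. The encoding length of the instance is $\size$.

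If $q=1$, then putting a processor to sleep during an idle slot saves one unit and adds at most one wake-up. In this case $H$ is the minimum number of maximal busy intervals, summed over the processors. This is the \emph{minimum gap} problem. One may prefer not to count the first busy interval of each processor; Appendix~\ref{app:gaps} shows that our approximation ratios are unaffected.

We use $(x)^+=\max\{x,0\}$. For a non-negative sequence $s=(s_1,\dots,s_k)$ let
\[
\up(s)=s_1+\sum_{i=2}^k (s_i-s_{i-1})^+,\qquad \var(s)=\sum_{i=2}^k|s_i-s_{i-1}|\le 2\up(s).
\]
The function $\up$ is subadditive and does not increase when we pass to a subsequence. Changing one entry by $c$ changes it by at most $c$. If $m_t$ processors are active in slot $t$, then there are at least $\up(m_0,\dots,m_{D-1})$ wake-ups. Equality holds if the processors with the lowest numbers are always used, which we assume.

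\subsection{Our Contribution}

The answer to the above question depends sharply on the number of processors.

\paragraph*{Arbitrarily Many Processors.}
A factor of $2n$ can be obtained by using as few processors as possible (Observation~\ref{obs:trivial}). Our main result is that essentially nothing better is possible.

\begin{theorem}\label{thm:hard}
For every $\epsilon>0$, it is NP-hard to approximate the minimum overhead within a factor of $n^{1-\epsilon}$. This holds even for the minimum gap problem with $m\le n^{\epsilon}$.
\end{theorem}

Since $Q\le H$, it follows that no polynomial-time algorithm guarantees energy $\OPT+n^{1-\epsilon}Q$ unless $\mathrm{P}=\mathrm{NP}$. Thus the errors that \cite{AGKK20,AKK21,Bid23} charge to the processing volume cannot be charged to the wake-up cost instead. The theorem does not limit multiplicative approximations of the total energy, because $P$ is large in our instances. The instances use numbers that are exponential in $n$, but polynomial inapproximability does not depend on this.

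\begin{theorem}\label{thm:unary}
For every $\epsilon>0$, it is NP-hard to approximate the minimum gap problem within a factor of $n^{1/2-\epsilon}$ on instances with $D\le n^3$ and $m\le n^\epsilon$.
\end{theorem}

The reductions are direct and do not use the PCP theorem. In Section~\ref{sec:encode} we show that a set of jobs can force the number of non-busy processors, as a function of time, to nearly satisfy a prescribed system of linear equations. In Section~\ref{sec:hard} we represent an unknown by the average of this function over a long stretch of time. A hierarchy of equations forces almost all short parts of the stretch to have about the same average. An integral average can be maintained at no cost, whereas a fractional one requires switching in almost every part. Schedules with few gaps therefore solve an integer program.

\paragraph*{A Fixed Number of Processors.}
For few processors the error can be made an arbitrarily small fraction of $Q$, however large $P$ is.

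\begin{theorem}\label{thm:ptas}
For every $\epsilon\in(0,1]$, a schedule of energy at most $\OPT+\epsilon Q$ can be computed in time $2^{O(m^2)}\size^{O(m/\epsilon)}$. In particular, for every fixed $m$ the minimum overhead and minimum gap problems have a polynomial-time approximation scheme.
\end{theorem}

The running time is quasi-polynomial as long as $m$ is polylogarithmic. A fully polynomial scheme for the overhead would imply $\mathrm{P}=\mathrm{NP}$, since the case $m=2$, $q=1$ is NP-hard~\cite{Bid26} and has an integral optimum $H\le 4n$.

The proof has two ingredients. In Section~\ref{sec:decompose} we show that some optimal schedule can be cut recursively into intervals, each of which shares only $O(m)$ jobs with the rest. The volumes of the shared jobs still range over exponentially many values. Rounding them to a grid is not an option, because a tiny change of volume may create many gaps. In Section~\ref{sec:ptas} we instead group volume vectors by their distances to the facets of the polytope of all feasible vectors. By Carath\'eodory's theorem, moving within a group costs only $O(m)$ wake-ups.

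Finally, the dependence of the exponent on $m$ is almost optimal, even for very poor approximations.

\begin{theorem}\label{thm:eth}
Let $\epsilon>0$ and let $F$ be any computable function. No algorithm approximates the minimum gap problem within $n^{1-\epsilon}$ in time $F(m)\,\size^{O(1)}$ unless $\mathrm{FPT}=\mathrm{W}[1]$, or in time $F(m)\,\size^{o(m/\log m)}$ unless the Exponential Time Hypothesis (ETH) fails.
\end{theorem}

We do not know whether the exponent $1/2$ in Theorem~\ref{thm:unary} is tight.

\subsection{Further Related Work}

The closest earlier hardness result is that of Bidlingmaier~\cite{Bid26}. It uses jobs without slack to shape the capacity left for two further jobs, and obtains one equation from two opposite volume inequalities. Claim~\ref{clm:prefix} uses the same mechanism for many jobs. Describing a schedule by its two extreme processor counts between consecutive release times and deadlines, as in Lemma~\ref{lem:plan}, also appears in the proof of membership in NP given there.

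Demaine et al.~\cite{DGHSZ13} showed that minimizing gaps is as hard to approximate as Set Cover when a job may have several disjoint spans. In our instances every job has a single span. For unit jobs on one processor, Chrobak et al.~\cite{CFHKLN17} gave a fast greedy $2$-approximation of the number of gaps. Sleep states have also been combined with speed scaling. On one processor that problem is NP-hard~\cite{AA14} and has a fully polynomial approximation scheme for the total energy~\cite{AHO15}.

The subproblems of our dynamic program extend those of \cite{Bap06,BCD12,DGHSZ13}, which consist of the most urgent jobs released in an interval. Those papers rely on the earliest-deadline rule, which fails for long jobs on parallel processors. Covering a convex body by sets that stay inside it when enlarged is a known device in computational geometry~\cite{EHN11,AFM23}. We apply it to a polytope of flows.

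\section{Encoding Linear Equations in Schedules}\label{sec:encode}

In this section we turn a system of equations into a scheduling instance. The number of processors depends only on how the equations overlap, and not on how many there are.

\begin{definition}
A \textbf{system} consists of variables $z_1,\dots,z_L$ and an ordered list of equations
\[
\sum_{s=1}^L\alpha_{e,s}z_s=b_e,\qquad e=1,\dots,E,
\]
with integers $0\le\alpha_{e,s}\le N$ and $0\le b_e\le\sum_s\alpha_{e,s}$. We say that $z_s$ \emph{occurs} in $e$ if $\alpha_{e,s}>0$. Every variable must occur somewhere, and every equation must contain a variable. The \emph{range} of $e$ is the smallest interval containing all $s$ with $\alpha_{e,s}>0$. The system has \textbf{width} $w$ if, whenever $z_s$ occurs in $e$, at most $w$ equations $e'\le e$ have $s$ in their range.
\end{definition}

In a system of width $w$ each variable occurs in at most $w$ equations, and so $E\le wL$. The \emph{error} of a vector $z$ is $\err(z)=\sum_e|\sum_s\alpha_{e,s}z_s-b_e|$.

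\begin{lemma}\label{lem:encode}
From a system of width $w$ we can construct in polynomial time two scheduling instances, called \emph{long} and \emph{short}. Both have $q=1$, $m=w+1$ and $wL<n\le 4w^2L$, and the short one has $D\le Nn^2$. Let $K=1$ for the long instance and $K=E$ for the short one.
\begin{enumerate}
\item[(a)] If the system has a solution $z\in\{0,1\}^L$, then there is a schedule with overhead at most $m+\var(z)$.
\item[(b)] If there is a schedule with overhead $h$, then there is a $z\in\mathbb{Z}_{\ge0}^L$ with $\var(z)\le 2h$ and $\err(z)\le 6wNKh$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two instances differ only in the choice of positive integers $\lambda_e$ and $\omega_e$. With $\Lambda=mwNLE$, we set
\[
\text{long: }\ \lambda_e=\Lambda^{E-e},\ \ \omega_e=1;\qquad\qquad
\text{short: }\ \lambda_e=1,\ \ \omega_e=e.
\]
There are \emph{flexible} jobs $0,1,\dots,E$. Time is divided into consecutive \emph{rounds} $1,\dots,L$, and each round into \emph{cells}. Every cell is \emph{owned} by a flexible job. Round $s$ has one cell of length $\sum_e\omega_e\alpha_{e,s}$ owned by job $0$. For each equation $e$ in which $z_s$ occurs, it also has one cell of length $\lambda_e\alpha_{e,s}$ owned by job $e$. Put
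\[
\beta_0=\sum_e\omega_eb_e,\qquad \beta_e=\lambda_eb_e\quad(1\le e\le E).
\]
The span of a flexible job $j$ extends from the start of its first cell to the end of its last cell. Its processing time $p_j$ is the total length of the cells in its span whose owner is at least $j$, minus $\beta_j$. This is non-negative, because the cells owned by $j$ have total length at least $\beta_j$.

For a cell $\sigma$ with owner $o$, let $\rho(\sigma)$ be the number of flexible jobs $j<o$ whose span contains $\sigma$. By the definition of width, at most $w-1$ of them are different from job $0$. Hence $\rho(\sigma)\le w$. We add $w-\rho(\sigma)$ \emph{rigid} jobs with span $\sigma$ and processing time $|\sigma|$. The cells of job $0$ carry $wL$ rigid jobs, so $wL<n\le w(w+1)L+E+1\le4w^2L$. In the short instance, $D\le wLN(E+1)\le Nn^2$.

For (a), consider a cell $\sigma$ of round $s$. Throughout $\sigma$ we process its rigid jobs and the jobs counted by $\rho(\sigma)$. We also process its owner if $z_s=0$. Since $z$ solves the system, the cells owned by $j$ in rounds with $z_s=1$ have total length exactly $\beta_j$. So every job receives its processing time. Exactly $m-z_s$ processors are busy throughout round $s$, and (a) follows.

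For (b), let $u_t\in\{0,\dots,m\}$ be the number of processors that are not busy in slot $t$. As $q=1$, we may assume that no processor is ever idle, and so $\var(u)\le2h$. Let $U_j$ be the sum of $u_t$ over all slots in cells owned by $j$.

\begin{claim}\label{clm:prefix}
We have $U_0\le\beta_0$, and $\sum_{e\ge k}(U_e-\beta_e)\ge0$ for $1\le k\le E$.
\end{claim}
\begin{proof}
It suffices to show that $\sum_{j\le k}U_j\le\sum_{j\le k}\beta_j$ for $0\le k\le E$, with equality for $k=E$. Consider the work done on jobs $0,\dots,k$ in a cell $\sigma$.
\begin{itemize}
\item Suppose that the owner of $\sigma$ is at most $k$. Then $\sigma$ contributes $(\rho(\sigma)+1)|\sigma|$ to $\sum_{j\le k}(p_j+\beta_j)$. The rigid jobs leave $\rho(\sigma)+1$ processors, so all flexible jobs together receive exactly $(\rho(\sigma)+1)|\sigma|-\sum_{t\in\sigma}u_t$ units in $\sigma$.
\item Suppose that the owner is larger than $k$. Then $\sigma$ contributes $|\sigma|$ to $\sum_{j\le k}(p_j+\beta_j)$ for each job $j\le k$ whose span contains it. Each such job receives at most $|\sigma|$ units in $\sigma$.
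\end{itemize}
Summing over the cells gives $\sum_{j\le k}p_j\le\sum_{j\le k}(p_j+\beta_j)-\sum_{j\le k}U_j$. For $k=E$ only the first case occurs, and equality holds.
\end{proof}

Let $z_s$ be the minimum of $u_t$ in round $s$. Then $z$ is a subsequence of $u$, so $\var(z)\le 2h$. Define
\[
y_e=(U_e-\beta_e)/\lambda_e,\qquad \hat y_e=\sum_s\alpha_{e,s}z_s-b_e,\qquad \delta=2wNh .
\]
We have to show that $\sum_e|\hat y_e|\le3K\delta$. The differences between the maximum and the minimum of $u$ in the individual rounds add up to at most $2h$, and $\sum_e\alpha_{e,s}\le wN$ for every $s$. Therefore
\begin{equation}\label{eq:close}
y_e\ge\hat y_e\ \text{ for all $e$},\qquad \sum_e(y_e-\hat y_e)\le\delta .
\end{equation}
By the choice of the lengths of the cells of job $0$,
\begin{equation}\label{eq:budget}
\sum_e\omega_e\hat y_e\le U_0-\beta_0\le0 .
\end{equation}

Consider first the long instance. We have $y_e\le m\sum_s\alpha_{e,s}$, so Claim~\ref{clm:prefix} gives, for every $k$,
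\[
y_k\ge-\sum_{e>k}\frac{\lambda_e}{\lambda_k}y_e\ge-\frac{mwNL}{\Lambda}=-\frac1E .
\]
Together with \eqref{eq:close} this yields $\sum_e(-\hat y_e)^+\le1+\delta$. By \eqref{eq:budget} we have $\sum_e(\hat y_e)^+\le\sum_e(-\hat y_e)^+$. Since $h\ge1$, we conclude that $\sum_e|\hat y_e|\le2+2\delta\le3\delta$.

Now consider the short instance. The sums $S_k=\sum_{e\ge k}y_e$ are non-negative by Claim~\ref{clm:prefix}. By \eqref{eq:close} and \eqref{eq:budget},
\[
\sum_{k=1}^E S_k=\sum_e e\,y_e\le\sum_e e\,\hat y_e+E\delta\le E\delta .
\]
As $y_e=S_e-S_{e+1}$, we get $\sum_e|y_e|\le2E\delta$, and hence $\sum_e|\hat y_e|\le3E\delta$.
\end{proof}

\section{Hardness of Approximation for Parallel Processors}\label{sec:hard}

The goal of this section is to prove Theorems~\ref{thm:hard}, \ref{thm:unary} and~\ref{thm:eth}. We reduce from the following promise problem. A \emph{small integer program} has $N\ge2$ unknowns and $M\le N$ equations
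\[
\sum_{v=1}^N g_{r,v}\,\xi_v=g_r,\qquad r=1,\dots,M,
\]
with integers $0\le g_{r,v}\le N$ and $1\le g_r\le\sum_vg_{r,v}$. It is a \emph{yes-instance} if it has a solution in $\{0,1\}^N$, and a \emph{no-instance} if it has no solution in $\mathbb{Z}_{\ge0}^N$. The next lemma follows by a standard encoding of subgraph isomorphism and a theorem of Marx~\cite{Marx10}. Its proof is in Appendix~\ref{app:source}.

\begin{lemma}\label{lem:source}
Distinguishing yes-instances from no-instances is NP-hard, and it is W[1]-hard with parameter $M$. Under ETH it cannot be done in time $F(M)N^{o(M/\log M)}$ for any computable $F$.
\end{lemma}

The vector provided by Lemma~\ref{lem:encode}(b) has a considerable error. We therefore replace the program by a system that tolerates such errors.

\begin{lemma}\label{lem:robust}
Let a small integer program and integers $c,K\ge1$ be given, and let $R=N^c$. In time polynomial in $NRK$ we can construct a system of width $w=M+2c+1$ with coefficients at most $N$, with $L=2NRK$ variables and with $E\le4NR$ equations, where $E$ does not depend on $K$, such that the following holds.
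\begin{enumerate}
\item[(a)] For a yes-instance, the system has a solution $z\in\{0,1\}^L$ with $\var(z)\le2N$.
\item[(b)] For a no-instance, every $z\in\mathbb{Z}_{\ge0}^L$ with $\var(z)\le R/2$ has $\err(z)\ge KR/(2cN^2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The variables are divided into $N$ consecutive \emph{gadgets}, one for each unknown $\xi_v$. A gadget consists of $2R$ \emph{blocks} of $K$ consecutive variables. First come $R$ \emph{left} blocks with indices $R-1,\dots,1,0$, and then $R$ \emph{right} blocks with indices $0,1,\dots,R-1$. For a set $I$ of indices, let $A_v(I)$ be the sum of the variables in the left blocks of gadget $v$ with index in $I$, divided by $K$. Define $B_v(I)$ in the same way for the right blocks.

For $0\le\tau\le c$ we partition $[R]=\{0,\dots,R-1\}$ into intervals of size $N^\tau$, the intervals of \emph{level} $\tau$. The system consists of the following equations, each multiplied by $K$:
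\begin{align}
\textstyle\sum_v g_{r,v}A_v([R])&=Rg_r &&\text{for } r=1,\dots,M;\tag{E1}\\
A_v(\{i\})+B_v(\{i\})&=1&&\text{for all $v$ and all } i\in[R];\tag{E2}\\
A_v(I)+B_v(I')&=|I|&&\text{for all $v$ and all neighbors } (I,I').\tag{E3}
\end{align}
Here $(I,I')$ are \emph{neighbors} if they are intervals of the same level $\tau<c$ and $I'$ directly follows $I$. There are at most $M+NR+2NR\le4NR$ equations. The \emph{support} of an equation (E2) is $\{i\}$, and that of an equation (E3) is $I\cup I'$. We list the equations (E1) first. The others follow in non-decreasing order of the smallest index in their support.

\begin{claim}
The system has width $M+2c+1$.
\end{claim}
\begin{proof}
Let $z_s$ occur in $e$. It suffices to show that at most $2c+1$ equations $e'\le e$ of type (E2) or (E3) have $s$ in their range. If $e$ has type (E1), there are none. Otherwise, let $z_s$ lie in a block with index $i$, so that $i$ is in the support of $e$. Any such $e'$ belongs to the same gadget as $e$. By the ordering, the smallest index in the support of $e'$ is at most $i$. The largest one is at least $i$, because the blocks with indices below $i$ are contiguous and do not contain $z_s$. Supports are intervals, so the support of $e'$ contains $i$. This leaves one equation (E2) and at most two equations (E3) per level.
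\end{proof}

For (a), take a solution $\xi\in\{0,1\}^N$. Give the value $\xi_v$ to the variables in the left blocks of gadget $v$, and the value $1-\xi_v$ to those in its right blocks.

For (b), let $z\in\mathbb{Z}_{\ge0}^L$ satisfy $\var(z)\le R/2$. Let $\Delta_0$ be the total error of the equations (E1) as displayed above, and $\Delta_v$ that of the equations (E2) and (E3) of gadget $v$. Thus $\err(z)=K(\Delta_0+\sum_v\Delta_v)$.

\begin{claim}\label{clm:integral}
For every $v$ there is an integer $\xi_v\ge0$ with $|\xi_v-A_v([R])/R|\le2cN\Delta_v/R$.
\end{claim}
\begin{proof}
We drop the subscript $v$. For neighbors $(I,I')$ we have
\[
|A(I)-A(I')|\le\bigl|A(I)+B(I')-|I|\bigr|+\sum_{i\in I'}\bigl|A(\{i\})+B(\{i\})-1\bigr| .
\]
Hence the sum of $|A(I)-A(I')|$ over the neighbors of any one level is at most $\Delta$.

Let $a_\tau(i)=A(I)/|I|$, where $I$ is the interval of level $\tau$ that contains $i$. Let $J$ be an interval of level $\tau+1$. On $J$, the value of $a_{\tau+1}$ is the mean of $a_\tau$. So for $i\in J$,
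\[
|a_\tau(i)-a_{\tau+1}(i)|\le N^{-\tau}\sum|A(I)-A(I')|,
\]
where the sum is over the neighbors of level $\tau$ inside $J$. We sum over the $N^{\tau+1}$ indices of $J$, then over all $J$, and then over $\tau<c$. As $a_c(i)=A([R])/R$, this gives
\[
\sum_{i\in[R]}\bigl|a_0(i)-A([R])/R\bigr|\le cN\Delta .
\]
Since $z$ is integral and $\var(z)\le R/2$, it is constant on at least $R/2$ of the left blocks. For each of these blocks $a_0(i)$ is a non-negative integer. One of them contributes at most $2cN\Delta/R$ to the sum.
\end{proof}

With the integers from Claim~\ref{clm:integral}, every equation $r$ of the program satisfies
\[
\Bigl|\sum_vg_{r,v}\xi_v-g_r\Bigr|\le\frac{\Delta_0}{R}+N\sum_v\frac{2cN\Delta_v}{R}\le\frac{2cN^2\err(z)}{KR}.
\]
For a no-instance the left-hand side is at least $1$ for some $r$, and (b) follows.
\end{proof}

We can now prove the three lower bounds.

\begin{proof}[Proof of Theorems~\ref{thm:hard}, \ref{thm:unary} and~\ref{thm:eth}]
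Fix $\epsilon\in(0,1/2)$ and let $c=\lceil9/\epsilon\rceil$, so that $R^\epsilon\ge N^9$. Take a small integer program. By adding unknowns with zero coefficients we may assume that $N$ is sufficiently large. Apply Lemma~\ref{lem:robust} with $K=1$ and build the long instance of Lemma~\ref{lem:encode}, or apply it with $K=E$ and build the short one. Either takes time $N^{O(1)}$. If the instance is infeasible, then the program is not a yes-instance, so assume that it is feasible.

For a yes-instance, parts (a) of the two lemmas give
\begin{equation}\label{eq:yes}
H\le m+2N .
\end{equation}
A schedule with overhead $h<R/(12cwN^3)$ would yield, by Lemma~\ref{lem:encode}(b), a vector $z$ with $\var(z)\le R/2$ and $\err(z)<KR/(2cN^2)$. So for a no-instance, Lemma~\ref{lem:robust}(b) gives
\begin{equation}\label{eq:no}
H\ge R/(12cwN^3).
\end{equation}
Since $m=w+1=M+2c+2=O(N)$, the ratio between the bounds \eqref{eq:no} and \eqref{eq:yes} is $\Omega(R/N^5)$. Moreover $n>L\ge R$, so that $m\le n^\epsilon$ and $N\le n$.

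In the long instance $n\le4w^2L=O(N^3R)$. Hence $n^{1-\epsilon}=O(N^3R^{1-\epsilon})=O(R/N^6)$, which proves Theorem~\ref{thm:hard}. In the short instance $K\le4NR$ and $n=O(N^4R^2)$. Hence $n^{1/2-\epsilon}=O(N^2R^{1-2\epsilon})=O(R/N^6)$. Since also $D\le Nn^2\le n^3$, this proves Theorem~\ref{thm:unary}. Finally, $m=M+O(1)$ and $\size=N^{O(1)}$, so Theorem~\ref{thm:eth} follows from Lemma~\ref{lem:source} as well.
\end{proof}

\section{Decomposing an Optimal Schedule}\label{sec:decompose}

We turn to algorithms. In this section we describe schedules compactly and define the subproblems of our dynamic program. We discard jobs with $p_j=0$ and number the others so that $d_1\le\dots\le d_n$.

\subsection{Plans}

The release times and deadlines cut $[0,D]$ into fewer than $2n$ \emph{segments}. Let $\ell_i$ be the length of segment $i$. Following Horn~\cite{Horn74}, let $G$ be the bipartite graph that joins each job to the segments in its span. It has at most $3n$ vertices and $2n^2$ edges. For a function $f$ on edges, $f(u)$ denotes its sum over the edges at the vertex $u$.

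An \emph{allocation} assigns a real number $f(j,i)\in[0,\ell_i]$ to each edge, so that $f(j)=p_j$ for each job and $f(i)\le m\ell_i$ for each segment. A \emph{pattern} $\gamma$ assigns to each segment an ordered pair of numbers from $\{0,\dots,m\}$. We read these pairs from left to right as one sequence. The smaller and the larger entry for segment $i$ are denoted by $\gamma_i^-$ and $\gamma_i^+$. A \emph{plan} is a pair $(f,\gamma)$ with $f(i)\le\gamma_i^+\ell_i$ for all $i$. Its \emph{cost} is
\begin{equation}\label{eq:cost}
q\up(\gamma)+\sum_i\bigl(\gamma_i^-\ell_i-f(i)\bigr)^+ .
\end{equation}
Every schedule induces a plan. Here $f(j,i)$ is the work done on $j$ in segment $i$. The pair for segment $i$ consists of the minimum and the maximum number of active processors in the segment, in the order of their first appearance.

\begin{lemma}\label{lem:plan}
In the plan induced by a schedule, the two terms of \eqref{eq:cost} are at most the wake-up cost and the total idle time of the schedule, respectively. Conversely, any plan can be converted in polynomial time into a schedule whose overhead is at most the cost of the plan.
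\end{lemma}
\begin{proof}
Up to repeated entries, the induced pattern is a subsequence of $(m_t)$. Also, segment $i$ contains at least $\gamma_i^-\ell_i$ units of active time. This proves the first statement.

For fixed $\gamma$, minimizing \eqref{eq:cost} is a minimum cost flow problem with integral data. Segment $i$ is joined to the sink by an arc of capacity $\gamma_i^-\ell_i$ and cost $-1$, and by a free arc of capacity $(\gamma_i^+-\gamma_i^-)\ell_i$. So we may assume that $f$ is integral.

Let $x_i=\max\{f(i),\gamma_i^-\ell_i\}$. Keep $\lfloor x_i/\ell_i\rfloor$ processors active throughout segment $i$. Keep one more active for $x_i\bmod\ell_i$ slots, at the end of the segment that corresponds to the larger entry. McNaughton's wrap-around rule~\cite{McN59}, started from that end, packs the volumes $f(j,i)\le\ell_i$ into these slots. The idle time is $x_i-f(i)$. The processor counts in the segment, placed between the two entries of its pair, form a monotone sequence. Hence there are at most $\up(\gamma)$ wake-ups.
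\end{proof}

\begin{observation}\label{obs:trivial}
The minimum overhead can be approximated within $2n$ in polynomial time, and $H\le2nmq$.
\end{observation}
\begin{proof}
Let $m'$ be the least number of processors on which the instance is feasible. Then $H\ge m'q$. Any allocation for $m'$ processors, with the pair $(0,m')$ for every segment, is a plan of cost at most $2nm'q$.
\end{proof}

\subsection{Pieces}

\begin{definition}
A \textbf{piece} $\Pi=(C,X)$ consists of two disjoint sets of vertices of $G$, the \emph{inner} vertices $C$ and the \emph{border} $X$. It is \textbf{simple} if $|X|\le6m$, the segments in $C$ are consecutive, and the set of jobs in $C$ differs in at most $4m$ elements from a set of the form $\{j<k: a<r_j\le b\}$.
\end{definition}

There are $n^{O(m)}$ simple pieces. Given a schedule, the \emph{slots of} a segment are those it contains, and the slots of a job are those in which it is processed. An interval $S$ of slots then defines a piece $\Pi(S)$. A vertex is inner if all its slots lie in $S$. It is on the border if some, but not all, of its slots lie in $S$.

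\begin{lemma}\label{lem:tree}
The jobs of any schedule can be rearranged, without changing the state of any processor in any slot, so that the following holds. There is a binary tree whose nodes are intervals of slots, such that the root contains all slots, the two children of a node partition it, the leaves are single slots, and $\Pi(S)$ is simple for every node $S$.
\end{lemma}
\begin{proof}
Choose the rearrangement that maximizes the sum of $j\cdot t$ over all pairs such that job $j$ is processed in slot $t$. Say that a job \emph{waits} in slot $t$ if it is released by time $t$, is not processed in slot $t$, and is processed in a later slot.

\begin{claim}\label{clm:exchange}
Let $i<j$ be jobs such that $i$ waits in slot $t$ and $j$ is processed in slot $t$. Then $j$ is processed in every slot $t'>t$ in which $i$ is processed.
\end{claim}
\begin{proof}
Otherwise move $i$ from $t'$ to $t$, and $j$ from $t$ to $t'$. This is feasible since $t'<d_i\le d_j$. It increases the sum by $(j-i)(t'-t)>0$.
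\end{proof}

Let $\pi(t)$ be the smallest job that waits in slot $t$, or $n+1$ if there is none. In particular, $\pi(-1)=\pi(D-1)=n+1$. Call the interval $\{a+1,\dots,b\}$ \emph{good} if $\pi(t)\le\min\{\pi(a),\pi(b)\}$ whenever $a<t<b$. The interval of all slots is good. In a good interval with at least two slots, choose $t$ with $a<t<b$ that maximizes $\pi(t)$. Then $\{a+1,\dots,t\}$ and $\{t+1,\dots,b\}$ are good as well. This defines the tree.

Let $S=\{a+1,\dots,b\}$ be good and let $k=\min\{\pi(a),\pi(b)\}$. Let $b^*$ be the first slot after $b$ in which job $k$ is processed. Let $Y$ consist of job $k$ and the jobs processed in the slots $a$, $b$ and $b^*$, ignoring any of these that do not exist. Then $|Y|\le3m+1$. Consider a job $j\notin Y$.
\begin{itemize}
\item Suppose that $j<k$. Then in the slots $a$ and $b$, job $j$ neither waits nor is processed. So all its slots lie in $S$ if $a<r_j\le b$, and none of them does otherwise.
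\item Suppose that $j>k$. We show that $j$ has no slot in $S$. Otherwise let $t$ be its last slot in $S$. Then $a<t<b$, so the job $i=\pi(t)\le k$ waits in slot $t$. Let $t'$ be the next slot of $i$. By Claim~\ref{clm:exchange}, $j$ is processed in slot $t'$, and hence $t'>b$. Thus $i$ waits in slot $b$, which gives $i\ge\pi(b)\ge k$. It follows that $i=k$ and $t'=b^*$, contradicting $j\notin Y$.
\end{itemize}
So the inner jobs of $\Pi(S)$ agree with $\{j<k:a<r_j\le b\}$ outside $Y$. The border consists of jobs from $Y$ and at most two segments. Therefore $\Pi(S)$ is simple.
\end{proof}

\section{An Approximation Scheme for Few Processors}\label{sec:ptas}

In this section we prove Theorem~\ref{thm:ptas}. We first extend allocations and plans to a piece $\Pi=(C,X)$. Let $G(\Pi)$ be the set of edges with one end in $C$ and the other in $C\cup X$. An \emph{allocation of $\Pi$} assigns values $f(j,i)\in[0,\ell_i]$ to these edges, so that $f(j)=p_j$ for inner jobs and $f(i)\le m\ell_i$ for inner segments. A \emph{plan of $\Pi$} adds a pattern $\gamma$ that is zero outside $C$ and satisfies $f(i)\le\gamma_i^+\ell_i$ for inner segments. Its cost is again given by \eqref{eq:cost}.

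The \emph{trace} of an allocation is the vector $v\in\mathbb{R}^X$ with $v_j=f(j)$ for border jobs and $v_i=-f(i)$ for border segments. We write $v(T)=\sum_{u\in T}v_u$. Pieces that have no allocation are ignored from now on.

\subsection{Grouping Traces}

Fix a simple piece $\Pi=(C,X)$. For $T\subseteq X$, let $\lo(T)$ and $\hi(T)$ be the minimum and the maximum of $v(T)$ over all traces. They can be computed by linear programming. They are integers, because the incidence matrix of a bipartite graph is totally unimodular. Every edge of $G(\Pi)$ has at most one end in $X$, so $\hi(T)-\lo(T)\le nD$. The \emph{slacks} of a vector $v\in\mathbb{R}^X$ are the numbers $v(T)-\lo(T)$ and $\hi(T)-v(T)$ for non-empty $T\subseteq X$.

\begin{lemma}\label{lem:gale}
A vector $v\in\mathbb{R}^X$ is a trace if and only if all its slacks are non-negative.
\end{lemma}
\begin{proof}
Direct each edge $(j,i)$ of $G(\Pi)$ towards $i$ and give it capacity $\ell_i$. Join each inner segment $i$ to a sink with capacity $m\ell_i$. Inner jobs have supply $p_j$, inner segments have supply $0$, and a border vertex $u$ has supply $v_u$. The supply of the sink makes the total zero. Then $v$ is a trace exactly if these supplies can be routed.

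By Gale's theorem~\cite{Gale57}, this is the case if and only if the supply of every vertex set is at most the capacity of the arcs leaving it. Each of these conditions bounds $v(T)$ or $-v(T)$ by a constant, for some $T\subseteq X$. As it holds for all traces, it is implied by $\lo(T)\le v(T)\le\hi(T)$.
\end{proof}

Let $\eta=1/(5n^2)$. Consider the hyperplanes in $\mathbb{R}^X$ on which some slack equals $0$, or equals $(1+\eta)^a$ for an integer $0\le a\le\lceil\log_{1+\eta}(nD)\rceil$. They partition $\mathbb{R}^X$ into relatively open faces. A \emph{class} is the closure of a face on which every slack is either $0$ or at least $1$. If $X=\emptyset$, there is a single class.

Every integral trace has integral slacks, and so lies in a class. There are $2^{O(m)}n^2\log(nD)$ hyperplanes in dimension at most $6m$. Hence there are $2^{O(m^2)}\size^{O(m)}$ classes. They can be listed within the same time bound, by inserting the hyperplanes one at a time and testing faces by linear programming. The next lemma shows that one plan per class is enough.

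\begin{lemma}\label{lem:repair}
Let $(f,\gamma)$ be a plan of a simple piece with trace $v$, and let $v'$ lie in a common class with $v$. Then we can compute in polynomial time a plan with trace $v'$ whose cost is larger by at most $16mq$.
\end{lemma}
\begin{proof}
On a class, each slack $s$ is constant or stays between two consecutive powers of $1+\eta$. So $|s(v')-s(v)|\le\eta\,s(v)$. Slacks are affine functions, and hence all slacks of
\[
v''=v+(v'-v)/\eta
\]
are non-negative. By Lemma~\ref{lem:gale} there is an allocation $f''$ with trace $v''$.

Regard $f''-f$ as a flow on $G(\Pi)$, in which negative values run from segments to jobs. Decompose it into cycles and into paths that lead from vertices with positive net outflow to vertices with negative net outflow. The number of terms is at most the number of edges plus the number of vertices. After adding zero terms, we have $f''-f=\varphi_1+\dots+\varphi_{1/\eta}$.

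Each $f+\varphi_a$ is an allocation. Indeed, its value on every edge lies between those of $f$ and $f''$, and so does its sum at every vertex. Moreover, $f+\varphi_a$ changes the load $f(i)$ of at most two inner segments, namely the ends of the path. Each such load changes by at most $m\ell_i$.

The average of the traces of the allocations $f+\varphi_a$ is $v+\eta(v''-v)=v'$. By Carath\'eodory's theorem, $v'$ is a convex combination of at most $|X|+1\le6m+1$ of these traces. Let $f'$ be the same combination of the allocations. It is an allocation with trace $v'$. It changes the loads of at most $2(6m+1)$ inner segments, and $\sum_i|f'(i)-f(i)|/\ell_i\le2m$, where $i$ ranges over the inner segments. Thus the integers $c_i=\lceil|f'(i)-f(i)|/\ell_i\rceil$ satisfy
\[
\sum_i c_i\le2m+2(6m+1)\le16m .
\]
If the load of $i$ went up, raise its larger entry in $\gamma$ by $c_i$, but not above $m$. If the load went down, lower its smaller entry by $c_i$, but not below $0$. The new pattern forms a plan with $f'$. No term of the sum in \eqref{eq:cost} has grown, and $\up(\gamma)$ has grown by at most $16m$.
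\end{proof}

\subsection{Combining Plans}

A \emph{split} of a simple piece $\Pi=(C,X)$ is a list of zero, one or two simple pieces $\Pi_a=(C_a,X_a)$ with the following properties. The sets $C_a$ are disjoint subsets of $C$, and each $X_a$ is contained in $C_0\cup X$, where $C_0=C\setminus\bigcup_aC_a$. The sets $G(\Pi_a)$ are then contained in $G(\Pi)$, and no edge of one part has an end among the inner vertices of the other.

An allocation $f$ of $\Pi$ \emph{respects} the split if, for each $a$, it vanishes on all edges outside $G(\Pi_a)$ that have an end in $C_a$. Its restriction $f_a$ to $G(\Pi_a)$ is then an allocation of $\Pi_a$. Replacing $f_a$ by another allocation of $\Pi_a$ with the same trace leaves $f(u)$ unchanged for all $u\notin C_a$. So the result is again an allocation of $\Pi$ with the same trace, and it respects the split.

\paragraph*{The Algorithm.}
Let $g=\lceil46m/\epsilon\rceil$. We keep a table with one entry for each simple piece $\Pi$ and each of its classes $Z$. An entry is initially empty, and later holds a plan of $\Pi$ with trace in $Z$. The algorithm runs for $4n$ phases. Each phase considers every choice of
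\begin{itemize}
\item an entry $(\Pi,Z)$ and a split of $\Pi$,
\item a non-empty entry $(\Pi_a,Z_a)$ for each part of the split, and
\item a pattern $\gamma$ that is zero outside $C_0$ and has $\up(\gamma)\le2g+7m$.
\end{itemize}
For each choice it performs three steps.
\begin{enumerate}
\item By linear programming, minimize \eqref{eq:cost} over the allocations $f$ of $\Pi$ that respect the split and satisfy the following. The trace of $f$ lies in $Z$, the trace of each $f_a$ lies in $Z_a$, and $f(i)\le\gamma_i^+\ell_i$ for all segments $i\in C_0$. If there is no such $f$, skip this choice.
\item For each $a$, use Lemma~\ref{lem:repair} to turn the plan stored at $(\Pi_a,Z_a)$ into a plan with the same trace as $f_a$. Substitute its allocation for $f_a$, and add its pattern to $\gamma$.
\item Keep the resulting pattern, and compute by linear programming a cheapest plan of $\Pi$ with this pattern and with trace in $Z$. Store it at $(\Pi,Z)$, unless the entry already holds a cheaper plan.
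\end{enumerate}
Step 3 serves only to keep the stored numbers short. At the end we take the entry of the piece in which all vertices of $G$ are inner, and convert it into a schedule by Lemma~\ref{lem:plan}.

The patterns added in Step 2 are non-zero on disjoint sets of segments, so this step yields a plan of $\Pi$ with trace in $Z$. Since $\up$ is subadditive, the cost of this plan is at most
\begin{equation}\label{eq:recurrence}
(\text{value found in Step 1})+\sum_a\bigl(\text{cost stored at }(\Pi_a,Z_a)+16mq\bigr).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
A pattern $\gamma$ is a sum of $\up(\gamma)$ indicator vectors of intervals. So the algorithm tries $n^{O(m/\epsilon)}$ patterns. Together with the bounds on the numbers of pieces and classes, this gives the running time.

Take the optimal schedule with wake-up cost $Q$, and apply Lemma~\ref{lem:tree} to it. Let $(f^*,\gamma^*)$ be the induced plan, and let $W=Q/q$ be the number of wake-ups. By Observation~\ref{obs:trivial}, $W\le2nm$. If $W\le g$, then the algorithm tries $\gamma^*$ on the whole graph with the empty split, and returns an optimal schedule. So assume that $W>g$.

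Give each slot a weight equal to the number of wake-ups at its start. We mark nodes of the tree from the leaves upwards. The \emph{successors} of a node are its maximal marked proper descendants. Its \emph{own slots} are those that lie in no successor. We mark a node if its own slots have weight at least $g$, if it has two successors, or if it is the root.

\begin{claim}\label{clm:marks}
Every marked node has at most two successors, and its own slots have weight at most $2g$. At most $2W/g$ nodes are marked.
\end{claim}
\begin{proof}
An unmarked node has at most one successor and own weight below $g$. A single slot has weight at most $m\le g$. The first statement follows by looking at the two children of a node.

The sets of own slots of the marked nodes are disjoint. So at most $W/g$ marked nodes have own weight at least $g$. These include all marked nodes without successors. There are fewer marked nodes with two successors than marked nodes with none. Adding the root gives at most $2W/g$ nodes.
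\end{proof}

Let $S$ be a marked node. Its successors are disjoint subsets of $S$, and every vertex of $G$ has at least one slot. Hence the pieces of the successors form a split of $\Pi(S)$. Write $C_0(S)$ for the corresponding set $C_0$. Every segment belongs to $C_0(S)$ for exactly one marked node $S$, namely the lowest one that contains it.

If $f^*(j,i)>0$, then $j$ and $i$ have a slot in common. So $f^*$ vanishes on every edge that joins an inner vertex of $\Pi(S)$ to a vertex outside this piece, and the same is true for the successors. Therefore $f^*$ restricts to an allocation of $\Pi(S)$ that respects the split. The trace of this allocation is integral, and we fix a class $Z(S)$ containing it. Let $\gamma^S$ agree with $\gamma^*$ on $C_0(S)$ and be zero elsewhere.

\begin{claim}\label{clm:local}
$\up(\gamma^S)$ is at most $7m$ plus the weight of the own slots of $S$.
\end{claim}
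\begin{proof}
A segment of $C_0(S)$ that meets a successor lies on the border of that successor's piece. There are at most four such segments, and each contributes at most $m$. The other segments of $C_0(S)$ are exactly those that consist of own slots. They form at most three runs of consecutive segments. Each run contributes at most $m$ plus the weight of its slots.
\end{proof}

By Claims~\ref{clm:marks} and~\ref{clm:local}, $\up(\gamma^S)\le2g+7m$. So the algorithm tries $\gamma^S$ for the entry $(\Pi(S),Z(S))$, with the above split and classes, as soon as the entries of the successors are non-empty. The restriction of $f^*$ is feasible in Step 1. Hence the value found there is at most
\[
c(S)=q\up(\gamma^S)+\sum_{i\in C_0(S)}\bigl((\gamma^*_i)^-\ell_i-f^*(i)\bigr)^+ ,
\]
where the sum is over segments. The number of phases is at least the number of marked nodes, because $2W/g\le4n$. We apply \eqref{eq:recurrence} to the marked nodes from the bottom up. This shows that the final plan costs at most $\sum_S(c(S)+16mq)$, where $S$ ranges over the marked nodes. By Claim~\ref{clm:local} and Lemma~\ref{lem:plan}, this is at most
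\[
qW+\sum_i\bigl((\gamma^*_i)^-\ell_i-f^*(i)\bigr)^++23mq\cdot\frac{2W}{g}\ \le\ H+\epsilon Q .
\]
So the schedule returned has energy at most $\OPT+\epsilon Q$. Since $Q\le H$, its overhead is at most $(1+\epsilon)H$.
\end{proof}

\appendix
\section*{Appendix}

\section{Proof of Lemma~\ref{lem:source}}\label{app:source}

In \emph{Partitioned Subgraph Isomorphism} we are given a graph $\Gamma$ with $k$ edges and no isolated vertices. We are also given a host graph on $\{1,\dots,\nu\}$, whose vertices are partitioned into non-empty sets $V_a$, one for each vertex $a$ of $\Gamma$. The task is to choose one vertex from each $V_a$ so that, for every edge $ab$ of $\Gamma$, the vertices chosen from $V_a$ and $V_b$ are adjacent. For complete $\Gamma$ this is Multicolored Clique, so the problem is NP-hard, and W[1]-hard with parameter $k$. Marx~\cite{Marx10} proved that, under ETH, it cannot be solved in time $F(k)\nu^{o(k/\log k)}$ for any computable $F$.

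\begin{proof}[Proof of Lemma~\ref{lem:source}]
For an edge $ab$ of $\Gamma$, let $E_{ab}$ be the set of host edges $xy$ with $x\in V_a$ and $y\in V_b$. We may assume that it is non-empty. Introduce an unknown $\xi_x$ for each host vertex and an unknown $\xi_{xy}=\xi_{yx}$ for each host edge. The equations are
\[
\sum_{x\in V_a}\xi_x=1,\qquad
\sum_{xy\in E_{ab}}\xi_{xy}=1,\qquad
\sum_{x\in V_a}x\,\xi_x+\sum_{xy\in E_{ab}}(\nu-x)\,\xi_{xy}=\nu .
\]
The first is imposed for every vertex of $\Gamma$, the second for every edge, and the third for both orientations of every edge.

In a non-negative integral solution, the first two kinds of equations select one vertex from each $V_a$ and one edge from each $E_{ab}$. The third kind says that the ends of the selected edges are the selected vertices. Conversely, every valid choice of vertices gives a $0/1$ solution. There are between $3k$ and $5k$ equations. Adding unknowns with zero coefficients until there are $N=5\nu^2$ of them yields a small integer program.
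\end{proof}

\section{Not Counting the First Busy Intervals}\label{app:gaps}

Let $q=1$, and suppose that we count only the gaps that lie between two busy intervals of the same processor. A schedule with $W$ busy intervals has at least $(W-m)^+$ such gaps. This value is attained by moving whole busy intervals to unused processors. So the optimum is $(H-m)^+$.

Subtracting $m=O(N)$ from \eqref{eq:no} changes that bound by at most a constant factor, so the lower bounds remain valid. For the approximation scheme, take an optimal schedule without idle slots, so that $W=H$ in the proof of Theorem~\ref{thm:ptas}. If $H\le g$, the algorithm is exact. Otherwise $H>2m$, and its error is at most $\epsilon H\le2\epsilon(H-m)$.

\end{document}
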